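\documentclass[11pt,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\nn{\nonumber}
\def\F{\mathcal{F}}
\def\R{\mathcal{R}}
\def\T{\mathcal{T}}
\def\Leff{\mathcal{L}_{\mathrm{eff}}}
\begin{document}

\title{Energy-momentum tensor, current and effective Lagrangian of scalar QED
in de~Sitter spacetime of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the exact one-loop energy-momentum tensor and current of a charged
scalar field in a uniform electric field on the Poincar\'e patch of de~Sitter
spacetime of any dimension $D\geq2$. The mass, curvature coupling and field
strength are restricted only by infrared convergence. Previous results treat
$D=2,3,4$ separately. We reduce all components to three proper-time integrals
over a finite interval, with positive integrands. This proves that the current
in three dimensions is always parallel to the field. It also proves that the
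current in four dimensions, at a fixed renormalization scale, decreases strictly
with the mass. We show that every state with the short-distance behavior of the
in-vacuum approaches these expectation values exponentially fast. We also derive
the infrared limit, the strong-field limit for $D\leq4$, the trace anomaly, and
an effective Lagrangian that generates the trace.
\end{abstract}
\maketitle

%==============================================================================
\section{Introduction}

An expanding universe creates particles \cite{Parker}, and so does a strong
electric field \cite{Schwinger}. In either case the particle number is
unambiguous only in an adiabatic regime. The energy-momentum tensor and the
electric current need no such restriction, and they are the sources in the
semiclassical Einstein and Maxwell equations \cite{BD}. For a neutral scalar
field in de~Sitter spacetime (dS) the energy-momentum tensor has long been known
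\cite{Bunch}. Its vacuum value attracts other states at late times
\cite{Attractor,Hollands}.

Pair creation by a uniform electric field in dS was studied in
Ref.~\cite{Garriga}. The induced current of a scalar field was later computed in
two \cite{Frob}, three \cite{BSX} and four \cite{KA,HY} dimensions. These works
found a large conductivity for light fields and, in four dimensions, a range of
parameters in which the current opposes the field. The dependence of the latter
effect on the renormalization condition is discussed in
Refs.~\cite{HX,Banyeres,Bastero}. In-out effective actions, which are built from
Bogoliubov coefficients, have been obtained in two \cite{Cai,Chen} and four
\cite{BKSX} dimensions.

The closest work to ours concerns the induced energy-momentum tensor. Akbari
Ahmadmahmoudi and Bavarsad \cite{AB} computed it in $\mathrm{dS}_2$ and proposed
an effective Lagrangian. Gholizadeh Meimanat and Bavarsad \cite{MB} treated
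$\mathrm{dS}_4$ and related the tensor to the current through the energy
balance. Botshekananfard and Hayashinaka \cite{BH} treated $\mathrm{dS}_3$. Each
of these calculations uses Mellin-Barnes integrals in one dimension and one
state. In three and four dimensions the answers contain angular integrals of
complex digamma functions, from which even signs are hard to read. We know of no
result beyond four dimensions.

The aim of this paper is to solve the problem in all dimensions at once. The
main result is given in Eqs.~(\ref{main1})--(\ref{main4}). Its integrands are
positive, which leads to inequalities valid at every field strength. We show
that it is also the late-time value in a large class of inhomogeneous states.
Two earlier conclusions are revised along the way: the strong-field growth of
the energy density in $\mathrm{dS}_3$ \cite{BH}, and the effective Lagrangian in
$\mathrm{dS}_2$ \cite{AB}.

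Section~\ref{sec:field} sets up the model. In Sec.~\ref{sec:comp} we evaluate
and renormalize the expectation values. Their consequences are derived in
Sec.~\ref{sec:impl}, and Sec.~\ref{sec:concl} concludes. The appendix contains
the asymptotic expansions and the explicit counterterms.

%==============================================================================
\section{\label{sec:field}The charged scalar field in $D$-dimensional dS}

Let $D=d+1$. The action is
\begin{equation}
S=\int d^{D}x\sqrt{|g|}\Big\{g^{\mu\nu}(D_\mu\varphi)^{*}D_\nu\varphi
-(m^{2}+\xi R)|\varphi|^{2}\Big\},\qquad D_\mu=\partial_\mu+ieA_\mu .
\end{equation}
The backgrounds, which we hold fixed, are
\begin{equation}
ds^{2}=\Omega^{2}(d\tau^{2}-d\mathbf{x}^{2}),\qquad
\Omega=-\frac{1}{H\tau}=e^{t},\qquad
A_\mu=-\frac{E}{H^{2}\tau}\,\delta_\mu^{1}.
\end{equation}
Here $t$ is cosmic time in Hubble units, and a dot will denote $d/dt$. The Ricci
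tensor is $R_{\mu\nu}=dH^{2}g_{\mu\nu}$. We define
\begin{equation}
\lambda=\frac{eE}{H^{2}},\qquad \mu=\frac{m}{H},\qquad
\epsilon=\lambda^{2}+\mu^{2}+\xi dD,\qquad
\gamma^{2}=\frac{d^{2}}{4}-\epsilon,\quad \Re\gamma\geq0 .
\end{equation}
Our $\lambda$ is minus that of Ref.~\cite{AB}, and we orient the axis so that
$\lambda\geq0$. Throughout we assume $m>0$ and $\epsilon>0$. The second
condition means $2\Re\gamma<d$, which makes the mode integrals converge in the
infrared.

For a comoving momentum $\mathbf{k}$ put $p=-k\tau$, $r=-k_{1}/k$ and
$\eta=\lambda r$. The physical kinetic momentum along the field is then
$H(\lambda-pr)$. The positive frequency in-modes are \cite{Frob,KA,BSX}
\begin{equation}
U_{\mathbf{k}}=\frac{e^{i\mathbf{k}\cdot\mathbf{x}}}{\sqrt{2H\Omega^{d}}}\,\chi,
\qquad \chi=p^{-1/2}e^{\pi\eta/2}\,W_{-i\eta,\gamma}(-2ip),
\end{equation}
where $W$ is the Whittaker function and
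\begin{equation}\label{modeeq}
\ddot\chi+\omega^{2}\chi=0,\qquad \omega^{2}=p^{2}-2\eta p-\gamma^{2}.
\end{equation}
The negative frequency modes contain $\chi^{*}$ in place of $\chi$. The
in-vacuum is the Fock vacuum of these modes.

We shall need only $v(p)=|\chi|^{2}$. Let $\vartheta=p\,\partial_{p}$, which is
$-d/dt$ at fixed $\mathbf{k}$. Any product of two solutions of
Eq.~(\ref{modeeq}) obeys
$\vartheta^{3}v+4\omega^{2}\vartheta v+2(\vartheta\omega^{2})v=0$, that is,
\begin{equation}\label{third}
\Big[\vartheta(\vartheta^{2}-4\gamma^{2})+4p^{2}(\vartheta+1)
-4\eta p\,(2\vartheta+1)\Big]v=0 .
\end{equation}
The solutions of Eq.~(\ref{third}) are spanned by $|\chi|^{2}$, $\chi^{2}$ and
$\chi^{*2}$. As $p\to\infty$ we have $p|\chi|^{2}\to1$, whereas $p\chi^{2}$
oscillates like $e^{2i(p-\eta\log2p)}$. Hence $v$ is the only solution with
$pv\to1$.

%==============================================================================
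\section{\label{sec:comp}Computation of the energy-momentum tensor and the
current}

On solutions of the field equation the energy-momentum tensor is
\begin{equation}\label{tensor}
T_{\mu\nu}=2\Re\big[(D_\mu\varphi)^{*}D_\nu\varphi\big]
-2\xi R_{\mu\nu}|\varphi|^{2}
+\Big[\big(2\xi-\tfrac12\big)g_{\mu\nu}\Box-2\xi\nabla_\mu\nabla_\nu\Big]
|\varphi|^{2}.
\end{equation}
Its trace is $2m^{2}|\varphi|^{2}$ plus a multiple of $\Box|\varphi|^{2}$. The
integrand of $T_{0i}$ is fixed by the Wronskian of the modes and cancels exactly
against its adiabatic counterterm, as in Ref.~\cite{AB}. The other off-diagonal
components vanish by reflection symmetry. In the comoving orthonormal frame we
may therefore write
\begin{equation}
\langle T_{\hat\mu\hat\nu}\rangle
=H^{D}\,\mathrm{diag}(\rho,P_{\parallel},P_{\perp},\ldots,P_{\perp}),\qquad
\T=\rho-P_{\parallel}-(d-1)P_{\perp}.
\end{equation}
The current along the field is written $J=eH^{d}j$. For $d=1$ there is no
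$P_{\perp}$.

\subsection{The in-vacuum expectation values}

Let $\langle\cdots\rangle_{r}$ denote the average over the directions of
$\mathbf{k}$, and let $N=2/[(4\pi)^{d/2}\Gamma(d/2)]$. Inserting the mode
expansion gives
\begin{equation}\label{bare}
\begin{pmatrix}\T\\ P_{\parallel}\\ P_{\perp}\\ j\end{pmatrix}
=N\left\langle\int_{0}^{\infty}dp\,p^{d-1}
\begin{pmatrix}\mu^{2}\\ (\lambda-pr)^{2}+\xi d\\
p^{2}(1-r^{2})/(d-1)+\xi d\\ \lambda-pr\end{pmatrix}v\right\rangle_{r}.
\end{equation}
We have left out the derivatives of $|\varphi|^{2}$, which are shown to drop out
in Sec.~\ref{sec:adi}. The problem is thus to find the moments
$\int p^{n}v\,dp$ for $n\geq d-1$.

We first prove the representation
\begin{equation}\label{nich}
v(p)=\frac{2}{\pi}\int_{0}^{\pi}d\theta\,e^{2\eta\theta}\,\mathcal{K}(p,\theta),
\qquad
\mathcal{K}=\frac{e^{2p\cot\theta}}{\sin\theta}\,
K_{2\gamma}\Big(\frac{2p}{\sin\theta}\Big),
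\end{equation}
where $K_{2\gamma}$ is the Macdonald function. It belongs to the classical
family of integrals for products of Whittaker functions
\cite{Buchholz,Hostler,Volkmer}, and we claim no priority for it. The method of
proof is the one Wilkins used for Nicholson's integral \cite{Wilkins}. Its value
here is that the direction of $\mathbf{k}$ enters only through
$e^{2\eta\theta}$.

Write $s=\sin\theta$, $c=\cos\theta$, $y=2p/s$ and $h=e^{cy}K_{2\gamma}(y)$, so
that $\mathcal{K}=h/s$. Bessel's equation becomes
$(\vartheta^{2}-4\gamma^{2})h=cy(2\vartheta+1)h+s^{2}y^{2}h$. With
$Z=c(\vartheta+1)h+s^{2}yh$, it follows that
\begin{equation}
\big[\vartheta(\vartheta^{2}-4\gamma^{2})+4p^{2}(\vartheta+1)\big]h
=y(2\vartheta+1)Z .
\end{equation}
Direct differentiation at fixed $p$ gives
$\partial_\theta\mathcal{K}=-Z/s^{2}$. The operator in Eq.~(\ref{third})
therefore maps $e^{2\eta\theta}\mathcal{K}$ to the total derivative
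$-2p\,\partial_\theta[e^{2\eta\theta}(2\vartheta+1)\mathcal{K}]$. For large $y$,
\begin{equation}\label{Kasy}
\mathcal{K}=\sqrt{\frac{\pi}{4ps}}\;e^{-2p\tan(\theta/2)}\big[1+O(s/p)\big],
\end{equation}
and this expansion may be differentiated. Since $2\vartheta+1$ annihilates
$p^{-1/2}$, the boundary term is $O(\theta^{1/2})$ at $\theta=0$. It vanishes
exponentially at $\theta=\pi$. The integral in Eq.~(\ref{nich}) thus solves
Eq.~(\ref{third}). By Eq.~(\ref{Kasy}) and Laplace's method, the right-hand side
of Eq.~(\ref{nich}) is asymptotic to $1/p$ at large $p$. This identifies it with
$v$.

Next define
\begin{equation}\label{gdef}
g_{n}(\theta)=\frac{\sin^{n}\theta}{2^{n}\pi}
\int_{0}^{\infty}dy\,y^{n}e^{y\cos\theta}K_{2\gamma}(y).
\end{equation}
These functions are elementary. A tabulated Laplace transform \cite{GR} and
differentiation under the integral give
\begin{equation}\label{gelem}
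g_{0}=\frac{\sin2\gamma(\pi-\theta)}{\sin2\pi\gamma\,\sin\theta},\qquad
g_{n+1}=-\frac12\big(g_{n}'-n\cot\theta\,g_{n}\big),
\end{equation}
where a prime denotes $d/d\theta$. The resulting expression for $g_{n}$ holds
for $2\Re\gamma<n+1$ by analytic continuation, with a limit taken when $2\gamma$
is an integer. Inserting Bessel's equation in Eq.~(\ref{gdef}) and integrating
by parts gives
$g_{d+1}=(d+\frac12)\cot\theta\,g_{d}+\epsilon g_{d-1}$. Together with
Eq.~(\ref{gelem}), this yields
\begin{equation}\label{lower}
\epsilon\,g_{d-1}=-\frac12\big(g_{d}'+D\cot\theta\,g_{d}\big).
\end{equation}

We also need the behavior at the endpoints. Equation~(\ref{gdef}) shows that
$g_{n}(\pi)=0$ for $n\geq1$. Near $\theta=0$ we write
\begin{equation}\label{split}
g_{0}=\frac{\cos2\gamma\theta}{\sin\theta}
-\cot2\pi\gamma\,\frac{\sin2\gamma\theta}{\sin\theta},\qquad
g_{n}=\Big(-\frac{\sin\theta}{2}\Big)^{n}
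\Big(\frac{1}{\sin\theta}\frac{d}{d\theta}\Big)^{n}g_{0}.
\end{equation}
The second term of $g_{0}$ is even and analytic, so it contributes
$O(\theta^{n})$ to $g_{n}$. Hence $g_{n}$ has a pole of order $n+1$, and its
Laurent coefficients of order less than $n$ are polynomials in $\mu^{2}$.

Let $\F[f]$ be the finite part of $\int_{0}^{\pi}f\,d\theta$. This is the
constant that remains in $\int_{\delta}^{\pi}f\,d\theta$ as $\delta\to0$ when
powers of $\delta$ and $\log\delta$ are dropped. Define the finite part (f.p.)
of a momentum integral in the same way with a cutoff $p<\Lambda$. We write
$\simeq$ for equality up to a polynomial in $\mu^{2}$. Then
\begin{equation}\label{moment}
\mathrm{f.p.}\int_{0}^{\infty}dp\,p^{n}v\;\simeq\;
\F\big[e^{2\eta\theta}g_{n}\big],\qquad n\geq d-1 .
\end{equation}
To prove this, differentiate both sides $q>n+\frac12$ times with respect to
$\gamma^{2}$. This commutes with taking finite parts, because the expansions
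that define them are locally uniform in complex $\gamma^{2}$. The coefficient of
$y^{-i-1/2}$ in the large-$y$ series of $e^{y}K_{2\gamma}(y)$ is a polynomial of
degree $i$ in $\gamma^{2}$. The $q$th derivative of $K_{2\gamma}$ is therefore
$O(y^{-q-1/2}e^{-y})$, and the double integral over $p$ and $\theta$ converges
absolutely. The substitution $p=\frac12y\sin\theta$ now shows that the $q$th
derivatives of the two sides are equal.

\subsection{\label{sec:adi}Adiabatic subtraction}

We subtract through adiabatic order $D$ in the energy-momentum tensor and order
$D-1$ in the current. Following Ferreiro and Navarro-Salas \cite{FN}, we count
$A_\mu$ as a quantity of first order. Each order then carries one power of $H$
at fixed $\lambda$, so the term $v_{i}$ of order $i$ in $v$ is homogeneous of
degree $-1-i$ in $(p,\mu)$. The first term is $v_{0}=(p^{2}+\mu^{2})^{-1/2}$.
References~\cite{AB,BH} count $A_\mu$ as order zero instead; the effect of this
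is described in Sec.~\ref{sec:anom}.

For large $\mu$ at fixed $\lambda$ and $\xi$, the expansion is uniform in $p$
and $r$:
\begin{equation}\label{unif}
v-\sum_{i\leq q}v_{i}=O\big((p+\mu)^{-q-2}\big).
\end{equation}
Indeed, $\omega$ is then comparable to $p+\mu$, and
$\vartheta^{i}\omega^{2}=O(p\omega)$ for $i\geq1$. The WKB iteration
\begin{equation}
\mathcal{W}_{0}=\omega,\qquad
\mathcal{W}_{l+1}^{2}=\omega^{2}
+\mathcal{W}_{l}^{1/2}\,\vartheta^{2}\,\mathcal{W}_{l}^{-1/2}
\end{equation}
gives by induction
$\mathcal{W}_{l+1}^{2}-\mathcal{W}_{l}^{2}=O(p\,\omega^{-2l-1})$, and the same
bound holds for its $\vartheta$ derivatives. By the Liouville-Green error bound
\cite{Olver}, $v\mathcal{W}_{l}-1$ is at most of the order of
\begin{equation}
\int_{p}^{\infty}\frac{dp}{p}\,
\frac{|\mathcal{W}_{l+1}^{2}-\mathcal{W}_{l}^{2}|}{\mathcal{W}_{l}}
=O(\omega^{-2l-1}).
\end{equation}
Taking $l$ large and expanding $1/\mathcal{W}_{l}$ in homogeneous terms proves
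Eq.~(\ref{unif}). The same estimate holds for large $p$ at any fixed $\mu$.

We can now dispose of the terms omitted from Eq.~(\ref{bare}). Since
$|U_{\mathbf{k}}|^{2}\propto\Omega^{-d}v$, a time derivative acts on $v$ as
$-(\vartheta+d)$. The omitted integrands are thus of the form
$p^{d-1}(\vartheta+d)f=\partial_{p}(p^{d}f)$, where $f$ is a combination of $v$
and $\vartheta v$. They carry two adiabatic orders explicitly, so $f$ is
subtracted through order $d-1$ and is then $O(p^{-d-1})$ at infinity. Also
$p^{d}f\to0$ as $p\to0$, because $2\Re\gamma<d$. These terms integrate to zero.

Every term in Eq.~(\ref{bare}) is a multiple of $\mu^{2a}p^{n}v$ with $a=0$ or
$1$, and the prescription subtracts the $v_{i}$ with $i\leq2a+n$. By
homogeneity, the finite part of each subtracted integral has the form
$\mu^{2a+n-i}(\alpha+\beta\log\mu)$. By Eq.~(\ref{unif}), the integral that
remains is $O(1/\mu)$. These two facts determine the counterterms. For any
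function with an expansion
\begin{equation}
f(\mu)=\sum_{k=0}^{k_{\max}}(\alpha_{k}+\beta_{k}\log\mu)\,\mu^{k}+o(1),\qquad
\mu\to\infty\ \text{ at fixed }\lambda,\xi,
\end{equation}
let $\R f$ be $f$ minus the displayed sum. The operation $\R$ is linear and
annihilates polynomials in $\mu^{2}$. With Eq.~(\ref{moment}), we have shown
that
\begin{equation}\label{renmom}
\Big[\int_{0}^{\infty}dp\,\mu^{2a}p^{n}v\Big]_{\mathrm{ren}}
=\R\Big\{\mu^{2a}\F\big[e^{2\eta\theta}g_{n}\big]\Big\}.
\end{equation}
The appendix gives a finite algebraic rule for the terms that $\R$ removes.

\subsection{The induced tensor and current}

The angular averages are now Bessel functions. With $z=2\lambda\theta$, define
\begin{equation}
b_{l}=\Gamma\Big(\frac d2\Big)\Big(\frac2z\Big)^{\frac d2-1}
I_{\frac d2-1+l}(z),\qquad w=\frac1\theta-\cot\theta .
\end{equation}
Poisson's integral and the Bessel recurrences give
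\begin{gather}
\langle e^{zr}\rangle_{r}=b_{0},\qquad
\langle re^{zr}\rangle_{r}=b_{1},\qquad
\langle(1-r^{2})e^{zr}\rangle_{r}=(d-1)\frac{b_{1}}{z},\nn\\
b_{0}'=2\lambda b_{1},\qquad
b_{1}'=2\lambda b_{0}-\frac{d-1}{\theta}b_{1},\qquad
\Big(\frac{b_{1}}{z}\Big)'=\frac{b_{2}}{\theta},\qquad
b_{2}=b_{0}-\frac{d\,b_{1}}{z}.
\end{gather}
From Eqs.~(\ref{bare}) and (\ref{renmom}) we obtain
$\T=N\R\{\mu^{2}\F[b_{0}g_{d-1}]\}$ and
\begin{align}
j&=N\R\F\big[\lambda b_{0}g_{d-1}-b_{1}g_{d}\big],\label{j0}\\
\rho&=N\R\F\big[b_{0}g_{d+1}-2\lambda b_{1}g_{d}
+(\lambda^{2}+\mu^{2}+\xi d^{2})b_{0}g_{d-1}\big],\label{rho0}\\
P_{\perp}&=N\R\F\big[b_{1}g_{d+1}/z+\xi d\,b_{0}g_{d-1}\big].\label{P0}
\end{align}

We simplify these by partial integration. By the remark after
Eq.~(\ref{split}), every boundary term at $\theta=0$ that arises below is a
polynomial in $\mu^{2}$. For $g_{0}$ this uses $b_{1}(0)=0$. First,
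Eq.~(\ref{gelem}) gives
\begin{equation}\label{ibp1}
\F[b_{1}g_{d}]\simeq
\F\Big[\Big(\lambda b_{0}-\frac{d-1}{2}wb_{1}\Big)g_{d-1}\Big]
-\frac12\,b_{1}g_{d-1}\Big|_{\theta=\pi}.
\end{equation}
The last term survives only for $d=1$, where $b_{1}=\sinh z$ and
$g_{0}(\pi)=2\gamma/\sin2\pi\gamma$.

Second, Eqs.~(\ref{gelem}) and (\ref{lower}) give
$Dg_{d+1}+d\epsilon g_{d-1}=-(d+\frac12)g_{d}'$. It follows that
$\F[b_{0}(Dg_{d+1}+d\epsilon g_{d-1})]\simeq(2d+1)\lambda\F[b_{1}g_{d}]$, and
Eq.~(\ref{rho0}) becomes
\begin{equation}\label{ibp2}
D\rho=N\R\F\big[(\lambda^{2}+\mu^{2})b_{0}g_{d-1}-\lambda b_{1}g_{d}\big]
=\T+\lambda j .
\end{equation}

Third, Eqs.~(\ref{P0}) and (\ref{ibp2}) give
\begin{equation}
\rho+P_{\perp}=N\R\F\Big[\frac{b_{1}}{z}g_{d+1}
+\frac1D\big(\epsilon b_{0}g_{d-1}-\lambda b_{1}g_{d}\big)\Big].
\end{equation}
By Eq.~(\ref{gelem}) the first term may be replaced with
$\frac12(b_{2}/\theta+d\cot\theta\,b_{1}/z)g_{d}$. By Eq.~(\ref{lower}) the
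second may be replaced with $-\frac12\cot\theta\,b_{0}g_{d}$. Their sum is
$\frac12wb_{2}g_{d}$.

This proves our main result. \emph{For every $D\geq2$, $m>0$ and $\epsilon>0$,
the induced energy-momentum tensor and current are given by}
\begin{align}
\T&=N\,\R\big\{\mu^{2}\F[b_{0}\,g_{d-1}]\big\},\label{main1}\\
j&=\frac{(d-1)N}{2}\,\R\F[w\,b_{1}\,g_{d-1}]
+\delta_{d1}\,\frac{\gamma\sinh2\pi\lambda}{\pi\sin2\pi\gamma},\label{main2}\\
\rho+P_{\perp}&=\frac N2\,\R\F[w\,b_{2}\,g_{d}]\qquad(d\geq2),\label{main3}\\
\rho&=\frac{\T+\lambda j}{D},\qquad
P_{\parallel}=\rho-\T-(d-1)P_{\perp}.\label{main4}
\end{align}
Equation~(\ref{main4}) implies
$d\rho+P_{\parallel}+(d-1)P_{\perp}=\lambda j$. This is the balance between
dilution and the work done by the field, which is used in Ref.~\cite{MB} for
$D=4$. For $d=1$, Eq.~(\ref{main2}) is the current of Ref.~\cite{Frob}.

The variable $\theta$ is a proper time. Let $H\to0$ at fixed $m$, $E$ and
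$\theta\in(0,\pi)$, and put $\sigma=\theta/eE$. The large-argument form of
$b_{0}$ and Eq.~(\ref{gelem}) give
\begin{equation}
\frac N2H^{d-1}b_{0}g_{d-1}\,d\theta\;\longrightarrow\;
\frac{e^{-m^{2}\sigma}}{(4\pi\sigma)^{D/2}}\,
\frac{eE\sigma}{\sin eE\sigma}\,d\sigma ,
\end{equation}
which is Schwinger's integrand for $\langle|\varphi|^{2}\rangle$. In dS the
integral stops at the first Schwinger pole, and the curvature makes the
integrand finite there.

%==============================================================================
\section{\label{sec:impl}Implications of the induced tensor and current}

\subsection{Signs and limiting regimes}

\emph{Positivity.} In Eq.~(\ref{gdef}) write
$e^{y\cos\theta}=e^{-y}e^{2y\cos^{2}(\theta/2)}$ and expand the second factor.
The Mellin transform of $e^{-y}K_{2\gamma}(y)$ \cite{GR} then gives, for
$0<\theta\leq\pi$,
\begin{equation}\label{series}
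g_{n}=\frac{\sin^{n}\theta}{2^{2n+1}\sqrt\pi}\sum_{k=0}^{\infty}
\frac{\Gamma(n+k+1+2\gamma)\,\Gamma(n+k+1-2\gamma)}
{k!\,\Gamma(n+k+\frac32)}\cos^{2k}\frac\theta2 .
\end{equation}
We have
$\Gamma(x+2\gamma)\Gamma(x-2\gamma)
=\Gamma(x)^{2}\prod_{i\geq0}[1-4\gamma^{2}/(x+i)^{2}]^{-1}$.
For $x\geq d$ each factor is positive and increases with $\gamma^{2}$, whether
$\gamma$ is real or imaginary. Hence, for $n\geq d-1$, the function $g_{n}$ is
positive on $(0,\pi)$ and strictly decreasing in $m$. For $\lambda>0$ the
factors $w$ and $b_{l}$ are positive and independent of $m$. All three
integrands in Eqs.~(\ref{main1})--(\ref{main3}) are therefore positive, in every
dimension.

\emph{Three dimensions.} The integrals in Eqs.~(\ref{main2}) and (\ref{main3})
converge and vanish as $\mu\to\infty$. No subtraction is needed, and
\begin{equation}\label{three}
j=\frac{1}{4\pi}\int_{0}^{\pi}w\,I_{1}(2\lambda\theta)\,g_{1}\,d\theta>0,\qquad
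\rho+P_{\perp}=\frac{1}{4\pi}\int_{0}^{\pi}w\,I_{2}(2\lambda\theta)\,g_{2}\,
d\theta>0
\end{equation}
for $\lambda>0$. Thus the current in $\mathrm{dS}_3$ never opposes the field,
and the null energy condition holds in the transverse direction. Both quantities
decrease strictly with the mass.

\emph{Four dimensions.} Let $L=\gamma_{\mathrm{E}}+\log2\mu$, where
$\gamma_{\mathrm{E}}$ is Euler's constant. Equations~(\ref{Aj}) and (\ref{AP})
give
\begin{align}
j&=\frac{1}{2\pi^{2}}\Big\{\F[wb_{1}g_{2}]
+\frac\lambda6\Big(L-\frac43\Big)\Big\},\label{j4}\\
\rho+P_{\perp}&=\frac{1}{4\pi^{2}}\Big\{\F[wb_{2}g_{3}]
+\frac{\lambda^{2}}{6}\Big(L-\frac{23}{15}\Big)\Big\}.\label{P4}
\end{align}
For heavy fields Eq.~(\ref{Aj}) also gives
\begin{equation}\label{heavy4}
j=\frac{\lambda}{2\pi^{2}\mu^{2}}\Big(\frac{7}{36}-\xi\Big)+O(\mu^{-4}).
\end{equation}
The terms in $\log\mu$ arise because the adiabatic scheme renormalizes the
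charge at the scale $m$. If it is renormalized at a fixed scale $M$, the current
is $j_{M}(m)=j(m)+(\lambda/12\pi^{2})\log(M/m)$. Each integrand in
Eqs.~(\ref{j4}) and (\ref{P4}) has only a simple pole, whose residue is
independent of $m$. The difference between two masses is therefore an ordinary
integral of a positive function. Thus, for every $\lambda>0$, both $j$ and
$\rho+P_{\perp}$ decrease strictly with $m$ at fixed $M$. In particular,
\begin{equation}
j_{M}(m)>j(M)\qquad\text{for all }m<M .
\end{equation}
For given $\lambda$ and $\xi<7/36$, the right-hand side is positive once $M$ is
large enough. No lighter field then carries a negative current.
Reference~\cite{Banyeres} attributed the negative current of light fields to the
running of the charge. The inequality supports this without any expansion in
$E$ or in the light mass.

\emph{Infrared regime.} Take $\xi=0$ and $\lambda,\mu\to0$. The only singular
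contribution comes from the $k=0$ term of Eq.~(\ref{series}) with $n=d-1$. Its
pole is $d!\,\sin^{d-1}\theta/(2\pi\epsilon)$. We use
$b_{1}=2\lambda\theta/d+O(\lambda^{3})$ and, for $d\geq2$,
$(d-1)\int_{0}^{\pi}\theta w\sin^{d-1}\theta\,d\theta
=d\int_{0}^{\pi}\sin^{d-1}\theta\,d\theta$. The result is
\begin{align}
j&=\frac{2}{V_{D}}\frac{\lambda}{\lambda^{2}+\mu^{2}}+O(\lambda\log\mu),\\
P_{\parallel}-P_{\perp}&=\lambda j-d(\rho+P_{\perp})
=\frac{2}{V_{D}}\frac{\lambda^{2}}{\lambda^{2}+\mu^{2}}
+O(\lambda^{2}\log\mu),
\end{align}
where $V_{D}$ is the volume of the unit $D$-sphere. The first formula extends
infrared hyperconductivity \cite{Frob,BSX,KA} to all dimensions. The second
shows that a weak field with $\lambda\gg\mu$ maintains an anisotropic stress
$2H^{D}/V_{D}$ that is independent of its strength.

\emph{Strong field regime.} Let $\lambda\to\infty$ at fixed $\mu$ and $\xi$. For
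$D=2,3,4$ we show in the appendix that
\begin{equation}\label{strong}
j\sim\frac{2\lambda^{D/2}}{d(2\pi)^{d}},\qquad
\rho\sim P_{\parallel}\sim\frac{2\lambda^{D/2+1}}{dD(2\pi)^{d}},\qquad
P_{\perp}=o(\rho).
\end{equation}
The current equals $2e/(dH)$ times the flat-space creation rate
$(eE)^{D/2}/(2\pi)^{d}$, as expected for relativistic pairs diluted by the
expansion. In $\mathrm{dS}_3$ we find $\rho\sim\lambda^{5/2}/12\pi^{2}$. The
quadratic growth reported in Ref.~\cite{BH} is therefore not the leading
behavior. The different subtraction used there changes $\rho$ only by a multiple
of $\lambda^{2}/\mu$.

\subsection{Independence of the initial state}

Consider any state whose two-point function
$\langle\varphi(x)\varphi^{\dagger}(x')\rangle$ differs from that of the
in-vacuum by a smooth function $\Delta(x,x')$. The state need not be
homogeneous, pure or Gaussian. We show that the orthonormal components of its
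energy-momentum tensor and current differ from the in-vacuum values by
\begin{equation}\label{rate}
O\big(t^{2}e^{-(d-2\Re\gamma)t}\big),\qquad t\to\infty,
\end{equation}
uniformly on bounded comoving regions. This extends the attractor property of
neutral fields \cite{Attractor,Hollands} to the electric background.

The counterterms do not depend on the state. The differences are therefore
combinations of $\Delta$ and at most two of its covariant derivatives at
$x=x'$. The function $\Delta$ solves the field equation in $x$ and the conjugate
equation in $x'$. Only a finite conformal time elapses after $t=0$, so the
causal past of a bounded comoving region meets the slice $t=0$ in a bounded set.
We may thus cut off the Cauchy data of $\Delta$ smoothly outside this set, in
both variables. The Fourier transform of the data then decreases faster than any
power of $k$ and $k'$. It is enough to prove that every solution of
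Eq.~(\ref{modeeq}) obeys
\begin{equation}\label{bound}
|\chi|+|\dot\chi|\leq C(1+k/H)(1+t)\,e^{t\Re\gamma}\,
\big(|\chi|+|\dot\chi|\big)_{t=0},
\end{equation}
with $C$ independent of $\mathbf{k}$.

Choose $p_{0}>\lambda$ such that $\omega^{2}\geq1$ for $p\geq p_{0}$ and all
$r$. While $p\geq p_{0}$,
\begin{equation}
\frac{d}{dt}\big(|\dot\chi|^{2}+\omega^{2}|\chi|^{2}\big)
=-2p(p-\eta)|\chi|^{2}\leq0 .
\end{equation}
This stage costs at most a factor $C(1+k/H)$. Let $t_{1}\geq0$ be the first time
at which $p\leq p_{0}$. For $t>t_{1}$ the equation is
$\ddot\chi-\gamma^{2}\chi=O(e^{-(t-t_{1})})\chi$. The unperturbed evolution over
a time $u$ is bounded by $C(1+u)e^{u\Re\gamma}$, and $(1+u)e^{-u}$ is
integrable. Gronwall's inequality then gives Eq.~(\ref{bound}).

Each argument of $\Delta$ carries a factor $\Omega^{-d/2}=e^{-dt/2}$. The
derivatives add only powers of $k$ and $k'$, with second time derivatives
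eliminated by Eq.~(\ref{modeeq}). This proves Eq.~(\ref{rate}). The exponent is
negative precisely when $\epsilon>0$, which is the whole range of our main
result.

\subsection{\label{sec:anom}Trace and its anomaly}

In the lowest dimensions, Eqs.~(\ref{main1}) and (\ref{A2})--(\ref{A4}) give
\begin{align}
\T_{D=2}&=\frac1\pi\Big\{\mu^{2}\big(\F[b_{0}g_{0}]+L\big)+\xi-\frac16\Big\},
\label{T2}\\
\T_{D=3}&=\frac{1}{2\pi}\Big\{\mu^{2}\F[b_{0}g_{1}]+\mu^{3}
-\frac{1-6\xi}{2}\mu\Big\},\label{T3}\\
\T_{D=4}&=\frac{\mu^{2}}{2\pi^{2}}\Big\{\F[b_{0}g_{2}]
-\frac{\mu^{2}+\zeta}{2}L+\frac{3\mu^{2}}{4}+\frac\zeta2
-\frac{\lambda^{2}}{6}-\frac{1}{24}\Big\}
-\frac{1}{2\pi^{2}}\Big(\frac{\zeta^{2}}{8}+\frac{\lambda^{2}}{24}
-\frac{1}{60}\Big),\label{T4}
\end{align}
where $\zeta=12\xi-2$, and $b_{0}$ is $\cosh z$, $I_{0}(z)$ and $\sinh z/z$,
respectively.

In any dimension, let $m\to0$ with $\lambda^{2}+\xi dD>0$. Then
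$\F[b_{0}g_{d-1}]$ stays finite, so $\T$ tends to $-N$ times the coefficient of
$\mu^{-2}$ in the large-mass expansion of this integral. For odd $D$ the
expansion has only odd powers, and the limit vanishes. At conformal coupling in
two and four dimensions we recover the standard anomalies \cite{BD,FN},
\begin{equation}
\langle T^{\mu}{}_{\mu}\rangle_{D=2}=-\frac{R}{12\pi},\qquad
\langle T^{\mu}{}_{\mu}\rangle_{D=4}
=\frac{H^{4}}{120\pi^{2}}-\frac{e^{2}E^{2}}{48\pi^{2}} .
\end{equation}

The counterterms of Ref.~\cite{AB} contain one term that decays with the mass
and is therefore not removed by $\R$. As a result, the trace found there equals
Eq.~(\ref{T2}) minus $\lambda^{2}/(12\pi\mu^{2})$. This is a finite
renormalization of the Maxwell term, and it diverges as $m\to0$. Without it the
anomaly is obtained at every nonzero $E$. As a check, Eq.~(\ref{A2}) gives
\begin{equation}\label{heavy2}
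\T_{D=2}=\frac{1}{\pi\mu^{2}}\Big(\frac{\lambda^{2}}{12}+\xi^{2}-\frac\xi3
+\frac1{30}\Big)+O(\mu^{-4}),
\end{equation}
which reproduces the heavy-field coefficient of Ref.~\cite{AB} after this shift.
The counterterms proportional to $\lambda^{2}/\mu$ in Ref.~\cite{BH} have the
same origin.

\subsection{Effective Lagrangian}

Under a constant rescaling $g_{\mu\nu}\to e^{2\alpha}g_{\mu\nu}$ at fixed
$A_\mu$, an effective action must change by
$-\alpha\int\sqrt{|g|}\,\langle T^{\mu}{}_{\mu}\rangle$ to first order. The
rescaling leaves $\lambda$ and $\sqrt{|g|}H^{D}$ unchanged and sends $\mu$ to
$e^{\alpha}\mu$. A Lagrangian of the form $H^{D}f(\mu,\lambda)$ must therefore
satisfy $\mu\partial_\mu f=-\T$. Since $\T=O(1/\mu)$, exactly one solution
vanishes at infinite mass:
\begin{equation}\label{Leff}
\Leff=H^{D}\int_{\mu}^{\infty}\frac{d\mu'}{\mu'}\,\T(\mu',\lambda).
\end{equation}
It is real, it exists in every dimension, and it requires no out-vacuum.

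In two dimensions we can vary it with respect to an arbitrary metric. Regard
$\Leff$ as a function of $m^{2}$, $R=2H^{2}$ and $E=F_{01}/\sqrt{|g|}$. On the
background, $\delta E=\frac12Eg_{\mu\nu}\delta g^{\mu\nu}$, and
$\delta R=\frac12Rg_{\mu\nu}\delta g^{\mu\nu}$ up to a divergence. Since $\Leff$
is homogeneous of degree one in $(m^{2},R,E)$,
\begin{equation}
\frac{2}{\sqrt{|g|}}\frac{\delta S_{\mathrm{eff}}}{\delta g^{\mu\nu}}
=g_{\mu\nu}\big(R\partial_{R}+E\partial_{E}-1\big)\Leff
=-g_{\mu\nu}\,m^{2}\frac{\partial\Leff}{\partial m^{2}}
=\frac12H^{2}\T g_{\mu\nu}.
\end{equation}
With $u^{\mu}$ the comoving velocity, Eq.~(\ref{main4}) then reads
\begin{equation}\label{decomp}
\langle T_{\mu\nu}\rangle
=\frac{2}{\sqrt{|g|}}\frac{\delta S_{\mathrm{eff}}}{\delta g^{\mu\nu}}
+\frac{EJ}{H}\Big(u_\mu u_\nu-\frac12g_{\mu\nu}\Big).
\end{equation}

No local covariant Lagrangian built from the metric, the curvature, $F_{\mu\nu}$
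and their derivatives can produce the last term. On $\mathrm{dS}_2$ with
constant $E$, these tensors are covariantly constant and invariant under the
boosts of each tangent plane. The variations of such a Lagrangian are then boost
invariant too, which forces $J=0$ and $T_{\mu\nu}\propto g_{\mu\nu}$. But
$J\neq0$ for $E\neq0$, by Eq.~(\ref{main2}). That this current breaks de~Sitter
invariance was stressed in Ref.~\cite{Frob}.

The Lagrangian of Ref.~\cite{AB} is $-\frac12H^{2}(\T+\lambda j)$, with $\T$ in
the scheme of that paper. It reproduces the full tensor when the trace and the
current are held fixed in the variation. However, both depend on the metric. If
they are varied as well, the rescaling above returns
$\frac12\mu\partial_\mu(\T+\lambda j)$ for the trace. This approaches $-\T$,
rather than $\T$, when $\T\propto\mu^{-2}$. For heavy fields
Eqs.~(\ref{heavy2}) and (\ref{Leff}) give instead
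\begin{equation}
\Leff=\frac{1}{4\pi m^{2}}\Big[\frac{e^{2}E^{2}}{6}
+\frac12\Big(\xi-\frac16\Big)^{2}R^{2}+\frac{R^{2}}{360}\Big]+O(m^{-4}),
\end{equation}
which is the leading finite term of the DeWitt-Schwinger expansion \cite{BD}.

%==============================================================================
\section{\label{sec:concl}Conclusions}

Equations~(\ref{main1})--(\ref{main4}) give the induced energy-momentum tensor
and current of scalar QED in dS of any dimension, to all orders in the electric
field. They reproduce the known two-dimensional results, up to the finite
renormalization identified above, and the trace anomalies in two and four
dimensions. We have not compared them term by term with the longer expressions
of Refs.~\cite{MB,BH}.

The positivity of the integrands fixes the sign of the current in
$\mathrm{dS}_3$ and shows that in $\mathrm{dS}_4$ it is monotonic in the mass at
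a fixed renormalization scale. By Eq.~(\ref{rate}), the result is the late-time
limit in every state that differs smoothly from the in-vacuum. The Lagrangian
(\ref{Leff}) generates the trace in all dimensions. In $\mathrm{dS}_2$ it
generates all of the tensor that a local gauge-invariant Lagrangian can.

We have proved the strong-field law (\ref{strong}) only for $D\leq4$, and we
have not included backreaction on the metric or the electric field.

%==============================================================================
\appendix*
\section{Asymptotics of the proper-time integrals}

\subsection*{Large mass}

Put $\gamma=i\nu$, so that $\nu^{2}=\mu^{2}+\lambda^{2}+\xi dD-d^{2}/4$. For
large $\nu$ the range $\theta>\pi/2$ contributes an exponentially small amount.
On the rest, $g_{0}$ may be replaced with $e^{-2\nu\theta}/\sin\theta$ to the
same accuracy. By Watson's lemma we then expand the coefficient of
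$e^{-2\nu\theta}$ in powers of $\theta$ and integrate term by term, using
\begin{equation}\label{watson}
\theta^{k}\mapsto\frac{k!}{(2\nu)^{k+1}},\qquad
\theta^{-k-1}\mapsto\frac{(-2\nu)^{k}}{k!}\big[\psi(k+1)-\log2\nu\big],
\qquad k\geq0 .
\end{equation}
Only finitely many terms fail to decay, so this determines $\R$ in every
dimension. The coefficient of $\log\nu$ is minus the residue of the integrand at
$\theta=0$, which is a polynomial in $\mu^{2}$. After the replacement, $g_{n}$
has parity $(-1)^{n+1}$ under $(\theta,\nu)\to(-\theta,-\nu)$. Hence only the
powers $\nu^{d-1-2k}$ occur in $\F[b_{0}g_{d-1}]$. We write
$\ell=\gamma_{\mathrm{E}}+\log2\nu$.

For $d=1$ the rule gives
\begin{align}
\F[b_{0}g_{0}]&=-\ell+\frac{1+12\lambda^{2}}{24\nu^{2}}
+\frac{1}{\nu^{4}}\Big(\frac{7}{960}+\frac{\lambda^{2}}{8}
+\frac{\lambda^{4}}{4}\Big)+\cdots\nn\\
&=-L+\frac{1}{\mu^{2}}\Big(\frac16-\xi\Big)
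+\frac{1}{\mu^{4}}\Big(\frac{\lambda^{2}}{12}+\xi^{2}-\frac\xi3
+\frac{1}{30}\Big)+O(\mu^{-6}).\label{A2}
\end{align}
For $d=2$ we have
$e^{2\nu\theta}g_{1}=\nu/\theta+1/(2\theta^{2})+\nu\theta/6-1/12+\cdots$, and
\begin{equation}\label{A3}
\F[b_{0}g_{1}]=-\nu+\frac{\lambda^{2}}{2\nu}+\cdots
=-\mu+\frac{1-6\xi}{2\mu}+O(\mu^{-3}).
\end{equation}
For $d=3$ we have $e^{2\nu\theta}g_{2}=Q_{0}+Q_{1}+Q_{2}+\cdots$, where
\begin{equation}
Q_{0}=\frac{\nu^{2}}{\theta}+\frac{3\nu}{2\theta^{2}}+\frac{3}{4\theta^{3}},
\quad
Q_{1}=\frac{\nu^{2}\theta}{6}-\frac\nu4-\frac{1}{8\theta},\quad
Q_{2}=\frac{7\nu^{2}\theta^{3}}{360}-\frac{7\nu\theta^{2}}{80}
+\frac{11\theta}{480}.
\end{equation}
The rule (\ref{watson}) gives
\begin{align}
Q_{0}&\mapsto\nu^{2}\Big(\frac\ell2-\frac34\Big),&
Q_{1}&\mapsto\frac\ell8-\frac1{12},&
Q_{2}&\mapsto-\frac{17}{1920\nu^{2}},\nn\\
\theta^{2}Q_{0}&\mapsto1-\frac{3\ell}{4},&
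\theta^{2}Q_{1}&\mapsto-\frac{1}{32\nu^{2}},&
\theta^{4}Q_{0}&\mapsto\frac{15}{16\nu^{2}}.
\end{align}
We combine these with
$b_{0}=1+\frac23\lambda^{2}\theta^{2}+\frac2{15}\lambda^{4}\theta^{4}+\cdots$
and
$wb_{1}=\frac29\lambda\theta^{2}[1+(\frac1{15}+\frac25\lambda^{2})\theta^{2}
+\cdots]$. Using $\nu^{2}=\mu^{2}+\lambda^{2}+\zeta-\frac14$, we find
\begin{align}
\F[b_{0}g_{2}]&=\frac{\mu^{2}+\zeta}{2}L-\frac{3\mu^{2}}{4}-\frac\zeta2
+\frac{\lambda^{2}}{6}+\frac1{24}
+\frac{1}{\mu^{2}}\Big(\frac{\zeta^{2}}{8}+\frac{\lambda^{2}}{24}
-\frac1{60}\Big)+O(\mu^{-4}),\label{A4}\\
\F[wb_{1}g_{2}]&=\frac\lambda6\Big(\frac43-L\Big)
+\frac{\lambda}{\mu^{2}}\Big(\frac7{36}-\xi\Big)+O(\mu^{-4}).\label{Aj}
\end{align}
Finally, $wb_{2}=\frac4{45}\lambda^{2}\theta^{3}+\cdots$ and
$e^{2\nu\theta}g_{3}=\nu^{3}/\theta+3\nu^{2}/\theta^{2}+15\nu/(4\theta^{3})
+15/(8\theta^{4})+\cdots$ give
\begin{equation}\label{AP}
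\F[wb_{2}g_{3}]=\frac{\lambda^{2}}{6}\Big(\frac{23}{15}-L\Big)+O(\mu^{-2}).
\end{equation}

\subsection*{Large field}

Now let $\lambda\to\infty$ at fixed $\mu$ and $\xi$, so that $\nu-\lambda\to0$.
We use
\begin{equation}
b_{l}\leq C(1+z)^{-\frac{d-1}{2}}e^{z},\qquad
b_{l}\sim\frac{\Gamma(d/2)}{2\sqrt\pi}\Big(\frac2z\Big)^{\frac{d-1}{2}}e^{z}
\quad(z\to\infty).
\end{equation}
By Eq.~(\ref{gelem}), $g_{n}\sin\theta\sinh2\pi\nu$ is a combination of
$e^{\pm2\nu(\pi-\theta)}$ whose coefficients are polynomials of degree $n$ in
$\nu$ and $\cot\theta$. Hence
\begin{equation}\label{gb}
g_{n}\leq C\nu^{n}e^{-2\nu\theta}/\sin\theta,\qquad
1/\nu\leq\theta\leq\pi-1/\nu .
\end{equation}
Equation~(\ref{series}) shows that $g_{n}/\sin^{n}\theta$ decreases with
$\theta$. With $x=2\nu(\pi-\theta)$ we therefore have
$g_{n}\leq C\nu^{n+1}e^{-2\nu\theta}\min(x^{n},1/x)$ for $\theta\geq\pi/2$. At
fixed $x$, Eq.~(\ref{gelem}) gives $e^{2\pi\nu}\nu^{-n-1}g_{n}\to4i_{n}(x)$,
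where $i_{n}$ is the modified spherical Bessel function. Also
$w\,|d\theta|\to dx/x$, and $\int_{0}^{\infty}e^{-x}i_{n}(x)\,dx/x=1/[n(n+1)]$.
For $n\geq1$, dominated convergence yields
\begin{equation}\label{endpoint}
\frac N2\int_{\pi/2}^{\pi}w\,b_{l}\,g_{n}\,d\theta\sim
\frac{2\,\lambda^{\,n+1-(d-1)/2}}{n(n+1)(2\pi)^{d}} .
\end{equation}

It remains to bound the other contributions for $d\leq3$. The function
$\nu^{-n-1}g_{n}(u/\nu)$ is uniformly bounded on the circle $|u|=2$, and its
only pole inside is at $u=0$. The range $\theta<1/\nu$ thus contributes
$O(\lambda^{n-1}\log\lambda)$ to $\F[wb_{l}g_{n}]$. By Eq.~(\ref{gb}), the range
$1/\nu<\theta<\pi/2$ contributes $O(\lambda^{n-(d-1)/2}\log\lambda)$. Both are
negligible compared with Eq.~(\ref{endpoint}), and so are the counterterms in
Eqs.~(\ref{j4}) and (\ref{P4}). The same bounds, without the factor $w$, show
that Eqs.~(\ref{T2})--(\ref{T4}) are $O(\lambda^{d-1}\log\lambda)$. For $d=1$
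the current follows directly from Eq.~(\ref{main2}). Inserting these estimates
in Eqs.~(\ref{main2})--(\ref{main4}) proves Eq.~(\ref{strong}).

%==============================================================================
\begin{thebibliography}{99}
\bibitem{Parker} L.~Parker, Phys.\ Rev.\ \textbf{183}, 1057 (1969).
\bibitem{Schwinger} J.~Schwinger, Phys.\ Rev.\ \textbf{82}, 664 (1951).
\bibitem{BD} N.~D.~Birrell and P.~C.~W.~Davies, \emph{Quantum Fields in Curved
Space} (Cambridge University Press, 1982).
\bibitem{Bunch} T.~S.~Bunch and P.~C.~W.~Davies, Proc.\ R.\ Soc.\ Lond.\ A
\textbf{360}, 117 (1978).
\bibitem{Attractor} P.~R.~Anderson, W.~Eaker, S.~Habib, C.~Molina-Par\'is and
E.~Mottola, arXiv:gr-qc/0005102.
\bibitem{Hollands} S.~Hollands, arXiv:1010.5367; D.~Marolf and I.~A.~Morrison,
arXiv:1010.5327.
\bibitem{Garriga} J.~Garriga, Phys.\ Rev.\ D \textbf{49}, 6343 (1994).
\bibitem{Frob} M.~B.~Fr\"ob \emph{et al.}, JCAP \textbf{04} (2014) 009,
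arXiv:1401.4137.
\bibitem{BSX} E.~Bavarsad, C.~Stahl and S.-S.~Xue, Phys.\ Rev.\ D \textbf{94},
104011 (2016).
\bibitem{KA} T.~Kobayashi and N.~Afshordi, JHEP \textbf{10} (2014) 166,
arXiv:1408.4141.
\bibitem{HY} T.~Hayashinaka and J.~Yokoyama, JCAP \textbf{07} (2016) 012,
arXiv:1603.06172.
\bibitem{HX} T.~Hayashinaka and S.-S.~Xue, arXiv:1802.03686.
\bibitem{Banyeres} M.~Banyeres, G.~Dom\`enech and J.~Garriga, JCAP \textbf{10}
(2018) 023.
\bibitem{Bastero} M.~Bastero-Gil \emph{et al.}, arXiv:2503.01981 and
arXiv:2508.14973.
\bibitem{Cai} R.-G.~Cai and S.~P.~Kim, arXiv:1407.4569.
\bibitem{Chen} C.-M.~Chen, S.~P.~Kim and C.~A.~Rivera Medina, arXiv:2603.05826.
\bibitem{BKSX} E.~Bavarsad, S.~P.~Kim, C.~Stahl and S.-S.~Xue, arXiv:2608.26443.
\bibitem{AB} M.~Akbari Ahmadmahmoudi and E.~Bavarsad, arXiv:2102.03407.
\bibitem{MB} O.~Gholizadeh Meimanat and E.~Bavarsad, arXiv:2301.04227.
\bibitem{BH} M.~Botshekananfard and T.~Hayashinaka, arXiv:2512.10864.
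\bibitem{Buchholz} H.~Buchholz, \emph{The Confluent Hypergeometric Function}
(Springer, 1969).
\bibitem{Hostler} L.~Hostler, J.\ Math.\ Phys.\ \textbf{5}, 591 (1964).
\bibitem{Volkmer} H.~Volkmer, arXiv:1608.04780.
\bibitem{Wilkins} J.~E.~Wilkins, Jr., Bull.\ Amer.\ Math.\ Soc.\ \textbf{54},
232 (1948).
\bibitem{GR} I.~S.~Gradshteyn and I.~M.~Ryzhik, \emph{Table of Integrals,
Series, and Products} (Academic Press, 2007), Secs.~6.611 and 6.621.
\bibitem{FN} A.~Ferreiro and J.~Navarro-Salas, arXiv:1803.03247.
\bibitem{Olver} F.~W.~J.~Olver, \emph{Asymptotics and Special Functions}
(Academic Press, 1974), Chap.~6.
\end{thebibliography}
\end{document}
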